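\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\rmU}{\mathrm{U}}
\newcommand{\rmP}{\mathrm{P}}
\newcommand{\Hol}{\mathrm{Hol}^0}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fa}{\mathfrak{a}}
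\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\g}[2]{\langle #1,#2\rangle}

\title{The holonomy of hypersurfaces in irreducible symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\sloppy
\maketitle

\begin{abstract}
A Riemannian $n$-manifold has special holonomy if its restricted holonomy group is smaller than $\SO(n)$. We determine the hypersurfaces with this property in all irreducible Riemannian symmetric spaces of non-constant curvature. They exist only in $\SU(3)/\SO(3)$ and its non-compact dual, where they are precisely the hypersurfaces with singular normal vectors; these are K\"ahler. Further, if the codimension of a submanifold is less than half the rank of the ambient space, then special holonomy forces it to be a complex submanifold of a Hermitian symmetric space. As applications, in all of these ambient spaces every Ricci-parallel hypersurface is Einstein and no hypersurface is semi-parallel.
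\end{abstract}

\section{Introduction}
Let $N$ be an irreducible Riemannian symmetric space and $M\subset N$ be a connected submanifold of dimension $n$. We say that $M$ has {\em special holonomy} if the restricted holonomy group $\Hol(M)$ of the induced metric is a proper subgroup of $\SO(n)$. Local Riemannian products, K\"ahler manifolds with $n\geq4$ and locally symmetric spaces of non-constant curvature all have special holonomy.

For Euclidean ambient spaces, the holonomy of submanifolds of small codimension is a classical topic. S.~Kobayashi~\cite{Ko} proved that a compact hypersurface has holonomy $\SO(n)$, R.~Bishop~\cite{Bi} treated codimension two, and J.\,D.~Moore~\cite{Mo1} studied immersions of products. Global or non-degeneracy assumptions are needed there: space forms contain products as hypersurfaces, and Euclidean spaces contain many K\"ahler hypersurfaces~\cite{DG}.

In the other symmetric spaces, two classes of hypersurfaces defined by intrinsic conditions have been classified in arbitrary rank: the Einstein hypersurfaces by Y.~Nikolayevsky and J.\,H.~Park~\cite{NP} and, very recently, the locally symmetric ones by J.~Kim, Y.~Nikolayevsky and R.~Tojeiro~\cite{KNT}. Neither class contains the products or the K\"ahler manifolds. Conditions which lead to a reducible curvature tensor have been investigated for one family of ambient spaces at a time. For hypersurfaces with parallel Ricci tensor, see~\cite{Ki,Kim} (complex space forms) and~\cite{Su1,Su2} (Grassmannians of complex and real 2-planes, for Hopf hypersurfaces). For semi-parallel hypersurfaces, see~\cite{Or} (complex space forms) and~\cite{Lo} (complex 2-Grassmannians).

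In this article, we solve the holonomy problem for hypersurfaces in all of these spaces, without any completeness assumption. Recall that a tangent vector of $N$ is {\em singular} if it is tangent to more than one maximal flat.

\bigskip
\begin{theorem}[Main Theorem]\label{th:main}
Let $M^n$ be a connected hypersurface of an irreducible symmetric space $N$ of non-constant curvature. Then $\Hol(M)=\SO(n)$, with exactly one exception: if $N$ is $\SU(3)/\SO(3)$ or $\SL(3,\R)/\SO(3)$ and all normal vectors of $M$ are singular, then $M$ is locally K\"ahler and $\Hol(M)=\rmU(2)$.
\end{theorem}

In spaces of large rank, the codimension may grow linearly with the rank.

\bigskip
\begin{theorem}\label{th:codim}
Let $M^n$ be a connected submanifold of codimension $c\geq1$ in an irreducible symmetric space $N$ of rank $r>2c$. Then either $\Hol(M)=\SO(n)$, or $N$ is Hermitian, $M$ is a complex submanifold and $\SU(n/2)\subset\Hol(M)\subset\rmU(n/2)$.
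\end{theorem}

In particular, every isometric immersion of a K\"ahler manifold with codimension $0<c<r/2$ is holomorphic or anti-holomorphic; minimality is not assumed. The totally geodesic inclusion of real Grassmannians $\mathrm G_r(\R^{m-1})\subset\mathrm G_r(\R^{m})$ with $m>2r\geq6$ shows that Theorem~\ref{th:codim} fails for $c=r$. Apart from hypersurfaces, we do not decide the range $r/2\leq c<r$.

We also settle the classification of Ricci-parallel and of semi-parallel hypersurfaces in these ambient spaces, see Corollaries~\ref{co:ricci} and~\ref{co:semi}.

Our strategy resembles that of T.~Jentsch's work on parallel submanifolds~\cite{J}, whose splitting lemma we use in Lemma~\ref{le:pair}. He attaches an orthogonal pair of subspaces to the 2-jet of a submanifold, restricts the possible pairs by using that the curvature endomorphisms of $N$ belong to the isotropy algebra, and eliminates the remaining ones by integrability conditions which come from $\nabla R^N=0$. His pair consists of the tangent space and the first normal space. Ours is a holonomy invariant decomposition of the (complexified) tangent space, which need not be curvature invariant.

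\subsection{Overview}\label{se:overview}
We fix the notation, describe the steps of the proof and deduce the main results from them. Throughout, $N$ is simply connected, irreducible, of compact or non-compact type and of rank $r$. Submanifolds may be immersed. For $p\in M$ put $\fp:=T_pN$ and $T:=T_pM$. Let $\xi_1,\ldots,\xi_c$ be an orthonormal basis of the normal space $\nu$, with shape operators $S_1,\ldots,S_c$. For hypersurfaces we simply write $\xi$ and $S$.

We identify $\Lambda^2\fp$ with $\so(\fp)$ via $(x\wedge y)z=\g yz x-\g xz y$. All tensors, the metric included, are extended complex multilinearly. Let $R$ be the curvature tensor of $N$. The endomorphisms $R_{x,y}$ span the isotropy algebra $\fk\subset\so(\fp)$. We write $v^\top$ for the $T$-component of a vector $v$, and for $X\in\so(\fp)$ we define $X^\top\in\so(T)$ by $X^\top t:=(Xt)^\top$. Then the Gau{\ss} equation reads
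\begin{equation}\label{eq:gauss}
R^M_{x,y}=(R_{x,y})^\top+\sum_{a=1}^cS_ax\wedge S_ay\;.
\end{equation}
Let $\fh_p\subset\so(T)$ be the Lie algebra generated by all $R^M_{x,y}$. It depends only on the 2-jet of $M$ at $p$ and is contained in the holonomy algebra. By the pair symmetry of $R^M$,
\begin{equation}\label{eq:key}
(R_{x,y})^\top=-\sum_{a=1}^cS_ax\wedge S_ay\quad\text{for all }x,y\in T^\C\text{ with }x\wedge y\perp\fh_p\;.
\end{equation}

\bigskip
\begin{definition}\label{de:pair}
A {\em splitting pair} of a 2-jet is a pair $(W,U)$ of non-zero orthogonal $\fh_p$-invariant subspaces with $T=W\oplus U$. It is {\em integrable} if, on some submanifold with this 2-jet, $W$ and $U$ extend to parallel distributions near $p$.
\end{definition}

For a splitting pair, \eqref{eq:key} applies to all $(x,y)\in W\times U$.

\bigskip
\begin{example}\label{ex:CP}
Let $N=\C\rmP^m$ with holomorphic curvature $4$ and complex structure $J$. Choose a unit vector $\xi$, put $T:=\xi^\perp$, $W:=\R J\xi$, $U:=T\cap W^\perp$ and $S:=\Id_W\oplus(-\Id_U)$. Then $(R_{w,u})^\top=w\wedge u=-Sw\wedge Su$ on $W\times U$. Hence $(W,U)$ is a splitting pair.
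\end{example}

\bigskip
\begin{question}
Which 2-jets satisfy $\fh_p\neq\so(T)$, and which of them belong to a submanifold with special holonomy?
\end{question}

Equation~\eqref{eq:key} produces elements of $\fk^\C$ of rank at most $4c$. In Section~\ref{se:general}, we show that every non-zero element of $\fk^\C$ has rank at least $2r$. For $r>2c$ this determines $\fh_p$ from the 2-jet alone (Theorem~\ref{th:jet}). Example~\ref{ex:CP} shows that 2-jets do not suffice in small rank. In Section~\ref{se:small}, we therefore differentiate~\eqref{eq:key} and prove case by case that no splitting pair of a hypersurface is integrable (Proposition~\ref{p:product}). The K\"ahler hypersurfaces are found in Proposition~\ref{p:kaehler}. They do exist:

\bigskip
\begin{example}\label{ex:five}
Let $N$ be $\SU(3)/\SO(3)$ or its dual. Then $\fp$ is the space of traceless real symmetric $3\times3$ matrices and, after scaling, $\g xy=\tr(xy)$ and $R_{x,y}z=\pm[[x,y],z]$. A vector is singular if and only if it has a multiple eigenvalue. For small regular $x$, let $F(\exp x)$ be the largest eigenvalue of $x$. The function $F$ is invariant under the isotropy group, so its gradient is tangent to the flats through $p$. On a Weyl chamber, $F$ is linear with gradient proportional to $\diag(2,-1,-1)$. Hence the level sets of $F$ have singular normal vectors.
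\end{example}

\begin{proof}[Proof of Theorem~\ref{th:codim}]
If $\fh_p=\so(T_pM)$ for some $p$, then $\Hol(M)=\SO(n)$. Otherwise, by Theorem~\ref{th:jet}, $N$ is Hermitian, every $T_pM$ is complex and $\fh_p\supset\su(T_pM)$. Since a complex submanifold is K\"ahler, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $r\geq3$ we apply Theorem~\ref{th:codim}, since a hypersurface is not a complex submanifold. Let $r\leq2$. By Proposition~\ref{p:product}, the group $\Hol(M)$ acts irreducibly. According to Cartan's list~\cite[Ch.~X]{He}, $\dim N$ is even unless $N$ is one of the two spaces of Example~\ref{ex:five}.

Suppose that $n$ is odd and $\Hol(M)\neq\SO(n)$. Then $n\geq5$ and, by Berger's theorem, $M$ is either Ricci flat with holonomy $\mathrm G_2$ or locally isometric to an irreducible symmetric space of rank at least two. Both possibilities are excluded by Corollary~\ref{co:einstein}.

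If $n=4$, the proper connected irreducible subgroups of $\SO(4)$ are $\rmU(2)$ and $\SU(2)$. By Proposition~\ref{p:kaehler}, one of them occurs if and only if all normal vectors are singular. In this case $M$ is not Ricci flat, so $\Hol(M)=\rmU(2)$.
\end{proof}

\bigskip
\begin{corollary}[Ricci-parallel hypersurfaces]\label{co:ricci}
If $N$ has non-constant curvature, then every connected hypersurface with parallel Ricci tensor is Einstein, and hence is one of those classified in~\cite{NP}. In codimension $0<c<r/2$, already the condition $R^M\cdot\Ric^M=0$ implies that $M$ is Einstein.
\end{corollary}
\begin{proof}
The eigenspaces of $\Ric^M$ are invariant under $\Hol(M)$ in the first case and under $\fh_p$ in the second. These act irreducibly by Theorems~\ref{th:main} and~\ref{th:jet}. Since $n\geq3$, the single eigenvalue is constant.
\end{proof}

A submanifold with second fundamental form $h$ is {\em semi-parallel} if
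\[
R^\perp_{x,y}h(z,z')=h(R^M_{x,y}z,z')+h(z,R^M_{x,y}z')
\]
for all tangent vectors. We do not require that its tangent spaces are curvature invariant.

\bigskip
\begin{corollary}[Semi-parallel submanifolds]\label{co:semi}
If $N$ has non-constant curvature, then it contains no semi-parallel hypersurface, and no semi-parallel submanifold of codimension $0<c<r/2$.
\end{corollary}
\begin{proof}
Let $M$ be semi-parallel and suppose first that $r>2c$. The shape operators at $p$ form an $\fh_p$-module of dimension at most $c$. Under $\so(n)$ or $\su(n/2)$, every irreducible summand of the traceless symmetric endomorphisms has dimension at least $n^2/4-1$, which exceeds $c$ by~\eqref{eq:dim}. Thus Theorem~\ref{th:jet} shows that $M$ is totally umbilical. For $z\in T$ and $\xi\in\nu$, the Codazzi equation now gives $\g{R_{z,\xi}x}{y}=0$ for all $x,y\in T\cap z^\perp$. As $c+1<r$, Lemma~\ref{le:rank} yields $R_{z,\xi}=0$. This contradicts Lemma~\ref{le:pair} for the pair $(T,\nu)$.

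Now let $c=1$ and $r\leq2$. For complex space forms the assertion is known, see~\cite{Or}, so we exclude them. Suppose that $M$ is totally umbilical. Since $N$ is Einstein, the contracted Codazzi equation shows that $S$ is parallel. Hence $(R_{z,\xi})^\top=0$, i.e.\ $R_{z,\xi}=(R_{z,\xi}\xi)\wedge\xi$ for all $z\in T$. These endomorphisms do not all vanish, so $r=1$ by Lemma~\ref{le:rank}. Then $z\mapsto R_{z,\xi}\xi$ is invertible on $T$. Thus $\fk\supset T\wedge\xi$, whence $\fk=\so(\fp)$ and $N$ has constant curvature.

Therefore $M$ has a non-umbilical point $p$, and $S$ commutes with $\fh_p$. If $S$ is invertible, then an eigenspace and its orthogonal complement form a splitting pair, contrary to Proposition~\ref{p:invertible}. Otherwise $(\ker S,\mathrm{im}\,S)$ is a splitting pair, and its members commute by~\eqref{eq:key} and~\eqref{eq:F2}. This is impossible for $r=1$, and for $r=2$ it contradicts Lemma~\ref{le:pair}.
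\end{proof}

\section{Submanifolds of small codimension in symmetric spaces}\label{se:general}
We begin with three lemmas on the isotropy algebra and one on abelian subspaces of $\fp^\C$. From them we derive the possible algebras $\fh_p$ for $r>2c$. At the end of the section we recall the classification of Einstein hypersurfaces.

\subsection{The isotropy algebra}
In terms of the Cartan decomposition $\fk\oplus\fp$ we have $R_{x,y}z=-[[x,y],z]$. Thus $R_{x,y}=0$ means that $x$ and $y$ {\em commute}. The curvature operator $R$ is a symmetric, semi-definite endomorphism of $\so(\fp)$ with image $\fk$. Consequently,
\begin{align}
\label{eq:F1}
R(\omega)=0&\iff\omega\perp\fk&&\text{for }\omega\in\so(\fp)^\C,\\
\label{eq:F2}
R_{x,y}=0&\iff\g{R_{x,y}y}{x}=0&&\text{for }x,y\in\fp\;.
\end{align}
By~\eqref{eq:F1}, two complex vectors $x,y$ commute if and only if $\g{Xx}{y}=0$ for all $X\in\fk$. A subspace $E\subset\fp^\C$ will be called {\em $X$-null} if $\g{XE}{E}=0$.

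\bigskip
\begin{lemma}\label{le:rank}
Every non-zero $X\in\fk^\C$ has rank at least $2r$ on $\fp^\C$. In particular, every $X$-null subspace has codimension at least $r$.
\end{lemma}
\begin{proof}
Let $\fa\subset\fp$ be maximal abelian, with restricted root decompositions $\fk=\fk_0\oplus\bigoplus_{\alpha>0}\fk_\alpha$ and $\fp=\fa\oplus\bigoplus_{\alpha>0}\fp_\alpha$. There are isomorphisms $\iota_\alpha:\fk_\alpha\to\fp_\alpha$ such that
\begin{equation}\label{eq:roots}
YH=\sum_{\alpha>0}\alpha(H)\,\iota_\alpha(Y_\alpha)\quad\text{for }Y\in\fk^\C,\ H\in\fa^\C.
\end{equation}
Let $K$ be the connected isotropy group. Consider the set $\Sigma$ of roots $\pm\alpha$ for which the analytic function $k\mapsto(\mathrm{Ad}_kX)_\alpha$ on $K$ is not identically zero. It is not empty, for otherwise $X$ would annihilate $K\fa=\fp$. It is invariant under the Weyl group, which acts irreducibly on $\fa$. Hence $\Sigma$ spans $\fa^*$.

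Choose $k$ at which none of these finitely many functions vanishes and put $Y:=\mathrm{Ad}_kX$. By~\eqref{eq:roots}, the space $\fa^\C$ is $Y$-null and meets $\ker Y$ trivially. Thus the symplectic space $\fp^\C/\ker Y$ contains an $r$-dimensional null subspace, so its dimension is at least $2r$. Finally, a skew form with a null subspace of codimension $d$ has rank at most $2d$.
\end{proof}

\bigskip
\begin{lemma}\label{le:pair}
If $W,U\subset\fp$ are non-zero orthogonal subspaces which commute with each other, then $W\oplus U$ has codimension at least $r$.
\end{lemma}
\begin{proof}
By Jentsch's splitting lemma~\cite[Section~2.5]{J}, there are orthogonal subspaces $\bar W\supset W$ and $\bar U\supset U$ which commute with each other and whose sum is curvature invariant. If this sum were $\fp$, then $\bar W$ would be $\fk$-invariant by~\eqref{eq:F1}. Hence it is tangent to a proper totally geodesic submanifold. By a theorem of J.~Berndt and C.~Olmos~\cite{BO}, such a submanifold of an irreducible symmetric space has codimension at least $r$.
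\end{proof}

Given an orthogonal decomposition $\fp=T\oplus\nu$ and $X,Y\in\fk$, block multiplication shows that
\begin{equation}\label{eq:delta}
\delta(X,Y):=[X^\top,Y^\top]-[X,Y]^\top=\sum_{a=1}^c(X\xi_a)^\top\wedge(Y\xi_a)^\top.
\end{equation}
In particular, $\delta(X,Y)$ has rank at most $2c$. The next proof uses the standard nullity argument for flat bilinear forms, cf.~\cite{Mo2}.

\bigskip
\begin{lemma}\label{le:delta}
If $0<c<r$ and $c<\dim T$, then $\delta$ does not vanish identically.
\end{lemma}
\begin{proof}
For $t\in T$, let $\beta_Xt$ be the $\nu$-component of $Xt$. If $\delta=0$, then $\g{\beta_Yt}{\beta_Xt'}=\g{\beta_Xt}{\beta_Yt'}$ for all $X,Y,t,t'$. Choose $X$ such that $\beta_X$ has maximal rank, and let $t\in T_0:=\ker\beta_X$. Then $\beta_Yt$ is orthogonal to the image of $\beta_X$. It also lies in this image, since otherwise $\beta_{X+sY}$ would have larger rank for small $s\neq0$. Hence $\beta_Yt=0$ for all $Y$, i.e.\ $T_0$ commutes with $\nu$. But $T_0\neq\{0\}$ and $T_0\oplus\nu$ has codimension at most $c$, contrary to Lemma~\ref{le:pair}.
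\end{proof}

\subsection{Large abelian subspaces}
Abelian subspaces of $\fp^\C$ are familiar from the rigidity theory of harmonic maps. Y.-T.~Siu~\cite{Siu} and J.~Carlson and D.~Toledo~\cite{CT} relate the large ones to Hermitian structures. The following statement of this kind is a direct consequence of Lemma~\ref{le:rank}.

\bigskip
\begin{lemma}\label{le:abelian}
Let $Z\subset\fp^\C$ be a non-zero abelian subspace with $\g ZZ=0$, and suppose that $c:=\dim\fp-2\dim_\C Z$ satisfies $2c<r$. Then $N$ is Hermitian and $Z$ lies in an eigenspace of its complex structure.
\end{lemma}
\begin{proof}
Enlarging $Z$ decreases $c$. So we may assume that $Z$ is maximal among the abelian subspaces with $\g ZZ=0$. Note that $Z\cap\bar Z=\{0\}$ and that $Z$ has codimension $c$ in $Z^\perp$. By~\eqref{eq:F1}, both $Z$ and $\bar Z$ are $X$-null for every $X\in\fk^\C$. If $X$ annihilates a subspace $Z'\subset Z$ of codimension at most $c$, then $Z'\oplus\bar Z$ is $X$-null of codimension at most $2c$, and therefore $X=0$ by Lemma~\ref{le:rank}.

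Let $Y\in\fk^\C$ and $z_1,z_2\in Z$. Since $YZ\subset Z^\perp$, the space $Z':=\{z\in Z\,|\,Yz\in Z\}$ has codimension at most $c$ in $Z$. For $z\in Z'$ we have $[Yz_1,z]=-[z_1,Yz]=0$ and $[z_2,z]=0$. By the Jacobi identity, $[Yz_1,z_2]$ annihilates $Z'$, so it vanishes. Thus $\fk^\C Z$ commutes with $Z$.

Consequently, for $Y'\in\fk^\C$, the bracket $[Yz_1,Y'z_2]$ annihilates $Z$ and vanishes as well. Moreover, $\g{Yz_1}{Y'z_2}=-\g{Y'Yz_1}{z_2}=0$ by~\eqref{eq:F1}. Hence $Z+\fk^\C Z$ is abelian and the metric vanishes on it. By maximality, $Z$ is $\fk$-invariant. Since $\fp$ is irreducible, $\fp^\C=Z\oplus\bar Z$, and this decomposition defines an invariant orthogonal complex structure.
\end{proof}

\subsection{The Lie algebra generated by the curvature endomorphisms}
We need the algebraic form of the classification of holonomy groups, see~\cite{Be,Si,Al} and~\cite[Ch.~10]{Bes}.

\bigskip
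\begin{theorem}[Berger, Simons, Alekseevskii]\label{th:berger}
Let $n\geq3$ and let $\fh\subset\so(n)$ be irreducible and generated by the values of an algebraic curvature tensor. Then $\fh$ is one of
\[
\so(n),\quad\fu(n/2),\quad\su(n/2),\quad\fsp(n/4),\quad\fsp(n/4)\oplus\fsp(1),\quad\mathfrak g_2\ (n=7),\quad\spin(7)\ (n=8),
\]
or the isotropy algebra of an irreducible symmetric space $N'$ which has rank at least two or is the Cayley plane. In the last case, every curvature tensor with values in $\fh$ is a multiple of that of $N'$. Curvature tensors with values in $\spin(7)$ or in $\fsp(k)\oplus\fu(1)$, $k\geq2$, are Ricci flat.
\end{theorem}

If $N'$ has rank at least two, we will also use that
\begin{equation}\label{eq:simons}
\fh=\{A\in\so(n)\,|\,Ax\in\fh x\text{ for all }x\}\;.
\end{equation}
Indeed, the right hand side is the Lie algebra of the largest connected subgroup of $\SO(n)$ having the same orbits as the isotropy group of $N'$. This subgroup is not transitive on the sphere. By Simons' theorem~\cite{Si} it preserves the curvature tensor of $N'$, so it lies in the isotropy group.

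\bigskip
\begin{theorem}\label{th:jet}
Let a 2-jet of codimension $0<c<r/2$ be given. Then either $\fh_p=\so(T)$, or $N$ is Hermitian, $T$ is a complex subspace and $\su(T)\subset\fh_p\subset\fu(T)$.
\end{theorem}
\begin{proof}
An irreducible root system of rank $r$ has at least $r(r+1)/2$ positive roots. Since $r\geq2c+1$,
\begin{equation}\label{eq:dim}
n\geq r(r+3)/2-c\geq(r+1)^2/2\geq2(c+1)^2\geq8\;.
\end{equation}
In particular $n>r$, so $T$ is not abelian. The sectional curvatures of $N$ do not change sign. Hence, by~\eqref{eq:F2}, the curvature tensor $R^\top:(x,y)\mapsto(R_{x,y})^\top$ on $T$ has non-zero scalar curvature.

Put $\fh:=\fh_p$ and let $\fh^\perp$ be its orthogonal complement in $\so(T)$. If $x,y\in T^\C$ and $x\wedge y\perp\fh$, then by~\eqref{eq:key} the orthogonal complement of $S_1x,\ldots,S_cx$ in $T^\C$ is $R_{x,y}$-null. Its codimension in $\fp^\C$ is at most $2c<r$. Thus Lemma~\ref{le:rank} gives
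\begin{equation}\label{eq:commute}
x\wedge y\perp\fh\ \Longrightarrow\ R_{x,y}=0\;.
\end{equation}
By Lemma~\ref{le:pair}, there is no splitting pair, i.e.\ $\fh$ is irreducible.

Suppose that $\fh$ commutes with an orthogonal complex structure $J$ of $T$. Then~\eqref{eq:commute} shows that the eigenspaces of $J$ are abelian. By Lemma~\ref{le:abelian}, $N$ is Hermitian and $J$ is, up to sign, the restriction of its complex structure. This proves the assertion for $\fu(n/2)$ and $\su(n/2)$. It also excludes $\fsp(n/4)$, for which $J$ is not unique up to sign. As $n\geq8$, three types of Theorem~\ref{th:berger} remain.

For the first two of them, $(\fh^\perp)^\C$ is spanned by decomposable bivectors. If $N'$ has rank at least two, this is a reformulation of~\eqref{eq:simons}. For $\spin(9)$ and $\fsp(k)\oplus\fsp(1)$ with $k\geq2$, the module $(\fh^\perp)^\C$ is irreducible; it is $\Lambda^3\C^9$ or $\Lambda^2_0\C^{2k}\otimes\mathrm S^2\C^2$, respectively. Its highest weight vector is the wedge product of two weight vectors of $T^\C$. In these cases, \eqref{eq:commute} and~\eqref{eq:F1} give
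\begin{equation}\label{eq:compress}
X^\top\in\fh\quad\text{and}\quad\delta(X,Y)\in\fh\quad\text{for all }X,Y\in\fk\;.
\end{equation}

\paragraph{Symmetric type.}
By~\eqref{eq:compress}, $R^\top$ is a non-zero multiple of the curvature tensor of $N'$. A maximal abelian subspace of $\fp$ meets $T$ in dimension at least $r-c>c$. Hence the rank of $N'$ exceeds $c$. By Lemma~\ref{le:rank}, applied to $N'$, the non-zero elements of $\fh$ have rank greater than $2c$. Thus $\delta=0$, contrary to Lemma~\ref{le:delta}.

\paragraph{Type $\fsp(k)\oplus\fsp(1)$.}
Consider $A+q\in\fh$ with $A\in\fsp(k)$ and $0\neq q\in\fsp(1)$. A complex structure in $\fsp(1)$ which anti-commutes with $q$ maps $\ker(A+q)$ to $\ker(A-q)$, and these two kernels meet trivially. So $A+q$ has rank at least $n/2>2c$, and therefore $\delta$ takes values in $\fsp(k)$. By~\eqref{eq:delta}, the $\fsp(1)$-component of $X^\top$ defines a homomorphism $\fk\to\fsp(1)$. It is surjective, because $R^\top$ is not Ricci flat. Thus $\fk$ has an ideal isomorphic to $\su(2)$. In Cartan's list this happens only for $r\leq4$, whence $c=1$. Now $\delta(X,Y)$ has rank at most two and lies in $\fsp(k)$, so it vanishes. This again contradicts Lemma~\ref{le:delta}.

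\paragraph{Type $\spin(7)$.}
Here $n=8$, and~\eqref{eq:dim} forces $c=1$, $r=3$ and $\dim N=9$. Thus $N$ is $\SU(4)/\SO(4)$ or its dual, and $\dim\fk=6<7=\dim\fh^\perp$. Choose $0\neq\omega\in\fh^\perp$ with $R(\omega)=0$. Then~\eqref{eq:gauss} gives $S\omega S=0$. All non-zero elements of $\spin(7)^\perp$ are invertible, so $\dim\ker S\geq4$. Let $\rho\neq0$ be the Einstein constant of $N$. Since $R^M$ is Ricci flat, \eqref{eq:gauss} yields $\g{R_{x,\xi}\xi}{x}=\rho\,|x|^2$ on $\ker S$. This is impossible, because $x\mapsto R_{x,\xi}\xi$ is semi-definite with trace $\rho$.
\end{proof}

\subsection{Einstein hypersurfaces}
The following theorem is due to Nikolayevsky and Park~\cite{NP} in higher rank. Its rank-one part combines results of several authors, which are collected in~\cite{NP}.

\bigskip
\begin{theorem}\label{th:NP}
Suppose that $N$ has non-constant curvature and $\dim N\geq6$. A connected Einstein hypersurface of $N$ is an open part of
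\begin{itemize}
\item a geodesic sphere of a particular radius in a quaternionic projective space or in the Cayley projective plane, or
\item an Einstein solvmanifold in a space of non-compact type with $r\geq2$. This is an orbit of the group with Lie algebra $\fa'\oplus\mathfrak n$, where $\fa\oplus\mathfrak n$ is an Iwasawa algebra of $N$ and $\fa'\subset\fa$ is a hyperplane which contains the sum $H$ of the positive roots, counted with multiplicities.
\end{itemize}
\end{theorem}

\bigskip
\begin{corollary}\label{co:einstein}
If moreover $r\leq2$, then no hypersurface of $N$ is Ricci flat or locally isometric to an irreducible symmetric space of rank at least two.
\end{corollary}
\begin{proof}
Such a hypersurface is Einstein. The geodesic spheres of Theorem~\ref{th:NP} have positive sectional curvature, so they do not qualify. In the second case, $\fa'=\R H$ and $\mathrm{ad}\,H$ has positive eigenvalues on $\mathfrak n$. By Heintze's theorem~\cite{Hz}, the group admits a left-invariant metric of negative curvature. Hence all of its left-invariant metrics are Gromov hyperbolic, and the solvmanifold contains no totally geodesic Euclidean plane. Being contractible and homogeneous, it is therefore neither locally symmetric of higher rank nor flat. Finally, a Ricci flat homogeneous space is flat~\cite[Ch.~7]{Bes}.
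\end{proof}

\section{Hypersurfaces in symmetric spaces of rank one and two}\label{se:small}
In this section, $c=1$, $r\leq2$ and $N$ has non-constant curvature. If $x\wedge y\perp\fh_p$, then~\eqref{eq:key} becomes
\begin{equation}\label{eq:four}
R_{x,y}=-Sx\wedge Sy+(R_{x,y}\xi)\wedge\xi\;.
\end{equation}
So this endomorphism has rank at most four. It has rank four if and only if $Sx$, $Sy$ and $R_{x,y}\xi$ are linearly independent.

\subsection{Splitting pairs}

\begin{lemma}\label{le:rankone}
Let $r=1$ and let $w,u\in\fp$ be linearly independent. If $\dim N>4$, then $R_{w,u}$ has rank at least four. If $N$ is not a complex space form, then it has rank at least six.
\end{lemma}
\begin{proof}
By duality and scaling, we may assume that the sectional curvature of $N$ ranges over $[1,4]$. In the complex and the quaternionic case, for orthonormal $w,u$,
\[
R_{w,u}=w\wedge u+\sum_i\big(J_iw\wedge J_iu+2\g w{J_iu}J_i\big)\;.
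\]
Write $u=tJ_1w+\sqrt{1-t^2}\,v$ for a suitable choice of $J_1$ and a unit vector $v$ orthogonal to $w$ and all $J_iw$. Up to sign, $R_{w,u}$ has the rotation numbers $3t\pm1$ on $\C w\oplus\C v$. In $\C\rmP^m$ with $m\geq3$, the number $2t$ occurs as well, and at most one of these three vanishes. In the quaternionic case, $t\pm1$ occur on $J_2(\C w\oplus\C v)$, and at most one of these four vanishes. In the Cayley plane, $w$ and $u$ are tangent to a totally geodesic $\mathbb H\rmP^2$.
\end{proof}

\bigskip
\begin{proposition}\label{p:invertible}
If $S$ is invertible and the 2-jet has a splitting pair $(W,U)$, then $N$ is a complex space form.
\end{proposition}
\begin{proof}
For $r=1$, this follows from~\eqref{eq:four} and Lemma~\ref{le:rankone}. Let $r=2$ and put $k:=\dim W$, $\ell:=\dim U$. The bilinear map $(w,u)\mapsto S^{-1}R_{w,u}\xi$, taken modulo $\C w\oplus\C u$, is a section of the bundle
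\[
\big(T\C\rmP^{k-1}\otimes\mathcal O(0,1)\big)\oplus\big(T\C\rmP^{\ell-1}\otimes\mathcal O(1,0)\big)
\]
over $\rmP(W^\C)\times\rmP(U^\C)$. In terms of the hyperplane classes $a,b$, the top Chern class of this bundle is
\[
\Big(\sum_{i<k}\tbinom ki\,a^ib^{k-1-i}\Big)\Big(\sum_{j<\ell}\tbinom\ell j\,b^ja^{\ell-1-j}\Big)\;,
\]
a positive multiple of $a^{k-1}b^{\ell-1}$. Hence the section has a zero. There $R_{w,u}$ has rank two by~\eqref{eq:four}, contrary to Lemma~\ref{le:rank}.
\end{proof}

The next lemma is our integrability condition.

\bigskip
\begin{lemma}\label{le:integrable}
Let $(W,U)$ be an integrable splitting pair. Let $(w,u)\in W\times U$ be such that $X:=R_{w,u}$ has rank four. Then $\ker X\subset\ker S$, and in particular $S$ has rank two or three. Moreover,
\begin{equation}\label{eq:int}
\g{R_{y,y'}\xi}{w}=\g{R_{y,y'}\xi}{u}=0\quad\text{for all }y,y'\in\ker S\;.
\end{equation}
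\end{lemma}
\begin{proof}
Let $E\subset T$ be the orthogonal complement of $Sw$ and $Su$. By~\eqref{eq:four}, $\ker X$ is the hyperplane of $E$ orthogonal to $X\xi$. By~\eqref{eq:F2} and~\eqref{eq:four}, the second fundamental form is non-degenerate on $\{w,u\}_\R$. Thus $T=E\oplus\{w,u\}_\R$.

Let $x\in T$ and $y,y'\in E$. Extend $w,u,y,y'$ by $\nabla^M$-parallel transport along a curve with initial velocity $x$. Along this curve,
\[
\g{R_{w,u}y}{y'}+\g{Su}y\g{Sw}{y'}-\g{Sw}y\g{Su}{y'}=0\;.
\]
The last two terms vanish to second order at $p$. We differentiate, using $\nabla^NR=0$ and $\nabla^N_xy=\g{Sx}y\xi$, and similarly for the other three fields. This gives
\begin{equation}\label{eq:derivative}
\g{Sx}w\g{R_{\xi,u}y}{y'}+\g{Sx}u\g{R_{w,\xi}y}{y'}+\g{Sx}y\g{X\xi}{y'}-\g{Sx}{y'}\g{X\xi}y=0\;.
\end{equation}
Take $x\in E$, $y\in\ker X$ and $y'\in E\setminus\ker X$. Then $\g{Sx}y=0$, i.e.\ $Sy\perp E$. Since $y\in E$, also $Sy\perp w,u$. Hence $Sy=0$.

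Next, let $y,y'\in\ker S\subset E$. The last two terms of~\eqref{eq:derivative} vanish, and $(\g{Sx}w,\g{Sx}u)$ ranges over all of $\R^2$ as $x$ ranges over $T$. This proves~\eqref{eq:int}.
\end{proof}

\bigskip
\begin{lemma}\label{le:ranktwo}
Let $r=2$ and let $(W,U)$ be an integrable splitting pair. Then $S$ has rank two and $R_{y,y'}\xi=0$ for all $y,y'\in\ker S$. Further, there are an element $X_0\in\fk$ of rank four and a non-zero bilinear form $f$ on $W\times U$ of rank at most two such that
\[
R_{w,u}=f(w,u)\,X_0\;,\qquad\ker X_0\subset\ker X_0^\top=\ker S\;.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{le:pair}, $R_{w,u}\neq0$ for a dense set of pairs $(w,u)\in W\times U$. By Lemma~\ref{le:rank}, each of these endomorphisms has rank four. So Lemma~\ref{le:integrable} applies to them, and~\eqref{eq:int} gives $R_{y,y'}\xi=0$.

Suppose that $S$ has rank three. Then all non-zero $R_{w,u}$ have kernel $\ker S$. Their complex span thus consists of skew forms on a fixed 4-dimensional space. By Lemma~\ref{le:rank}, the Pfaffian has no non-trivial zero on this span, which is therefore one-dimensional. By~\eqref{eq:four}, all $Sw\wedge Su$ are multiples of one non-zero bivector $Sw_1\wedge Su_1$. But then $SW$ and $SU$ lie in the plane $\{Sw_1,Su_1\}_\R$, a contradiction.

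Hence $S$ has rank two. Fix $X_0:=R_{w_1,u_1}\neq0$ and define $f$ by $Sw\wedge Su=f(w,u)\,Sw_1\wedge Su_1$. The hyperplane $T$ is null for $R_{w,u}-f(w,u)X_0$, so this element vanishes by Lemma~\ref{le:rank}.
\end{proof}

\subsection{Non-integrability of the splitting pairs}

\begin{proposition}\label{p:product}
No splitting pair is integrable. Thus the restricted holonomy group of every hypersurface of $N$ acts irreducibly.
\end{proposition}
\begin{proof}
Assume that $(W,U)$ is integrable. We distinguish four cases.

\paragraph{Rank one, $\dim N>4$.}
By Lemma~\ref{le:rankone} and~\eqref{eq:four}, $R_{w,u}$ has rank four for all non-zero $w\in W$ and $u\in U$. In particular, $Sw$ and $Su$ are always linearly independent. So $S$ is injective and has rank $n\geq5$, contrary to Lemma~\ref{le:integrable}.

\paragraph{Rank one, $\dim N=4$.}
Let $4\epsilon\neq0$ be the holomorphic curvature of $N$ and put $\eta:=J\xi$. Locally, $M^3$ carries a parallel unit vector field $w$. For a suitable orientation, $\nabla^M_x\eta=\eta\times Sx$. We identify $\Lambda^2T$ with $T$ by means of the cross product. Then the Gau{\ss} equation says that the adjugate of $S$ is
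\begin{equation}\label{eq:adj}
\mathrm{adj}\,S=\kappa\,w\otimes w-\epsilon\,(\Id+3\,\eta\otimes\eta)\;,
\end{equation}
where $\kappa$ is the sectional curvature of $w^\perp$ in $M$. The right hand side is definite on $w^\perp$, so it has rank at least two. Hence $S$ is invertible, and $\eta$ is not parallel on any open set. Thus we may assume that $\varphi:=\g\eta w$ satisfies $\varphi^2\neq1$.

By~\eqref{eq:adj}, $w\times\eta$ is an eigenvector of $\mathrm{adj}\,S$, hence of $S$. Therefore $\mathrm{grad}\,\varphi=S(w\times\eta)$ is a non-zero multiple of $w\times\eta$. So $w$ and $\eta$ are tangent to the level sets of $\varphi$, and so is $[w,\eta]=\eta\times Sw$. This means that
\[
0=\g{\eta\times Sw}{\eta\times w}=\g{Sw}{w-\varphi\eta}\;.
\]
On the other hand, applying~\eqref{eq:adj} to $Sw$ shows that $(\Id+3\,\eta\otimes\eta)Sw\in\R w$. Thus $Sw$ is a non-zero multiple of $w-\frac34\varphi\eta$. But $\g{w-\frac34\varphi\eta}{w-\varphi\eta}=1-\varphi^2\neq0$, a contradiction.

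\paragraph{Rank two, $\dim N>5$.}
We use the notation of Lemma~\ref{le:ranktwo}. We may assume that $\dim U\geq3$. Then there is $0\neq u_0\in U$ which commutes with $W$. For $v\in\fp$, let $\fz(v)$ be the space of vectors which are orthogonal to $v$ and commute with $v$.

Let $0\neq w\in W$ be arbitrary. The plane $\{w,u_0\}_\R$ is maximal abelian, and its root decomposition gives an orthogonal splitting
\[
\fp=\fz(u_0)\oplus\fz(w)\oplus\fq\;,\qquad\fq:=\bigoplus_{\alpha>0,\ \alpha(w)\alpha(u_0)\neq0}\fp_\alpha\;.
\]
In an irreducible root system of rank two, at least two root lines differ from two given orthogonal axes. So $\dim\fq\geq2$. On the other hand, $W\subset\fz(u_0)$ and $U_w:=\ker f(w,\cdot)\subset\fz(w)$, and $W\oplus U_w$ has codimension at most two in $\fp$. Hence
\begin{equation}\label{eq:equal}
\dim\fq=2,\qquad W=\fz(u_0),\qquad U_w=\fz(w)\neq U\qquad\text{for all }0\neq w\in W\;.
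\end{equation}
Thus exactly two root lines differ from $\R w$ and $\R u_0$, and each of them has total multiplicity one. Type $A_2$ would give $\dim N=5$, and type $G_2$ has too many root lines. The tables of multiplicities~\cite[Ch.~X]{He} leave only the Grassmannian $\mathrm G_2^+(\R^{m+2})$ with $m\geq3$ and its dual. Their root system is $B_2$, and $w,u_0$ point along two orthogonal roots.

Suppose that these roots are long. Then $\fz(u_0)$ and $\fz(w)$ are 2-dimensional and commute with each other, since the sum and the difference of the two roots are not roots. By~\eqref{eq:equal}, $f$ has rank one and $\dim W=2$. So $U_{w'}=U$ for some $0\neq w'\in W$, contrary to~\eqref{eq:equal}.

Suppose that they are short. Write $\fp=\R^2\otimes\R^m$. For suitable orthonormal bases $e_i$ and $f_j$, and up to scaling, $w=e_1\otimes f_1$ and $u_0=e_2\otimes f_2$. By~\eqref{eq:equal}, we have $w':=e_1\otimes f_3\in\fz(u_0)=W$ and $u:=e_2\otimes f_1\in\fz(w')\subset U$. But $R_{w,u}$ is a non-zero multiple of $(e_1\wedge e_2)\otimes\Id$, whose rank is $2m\geq6$. This contradicts~\eqref{eq:four}.

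\paragraph{Rank two, $\dim N=5$.}
We use the model of Example~\ref{ex:five}, in which $\fk=\so(3)$ acts by commutators. Let $s_{ij}$ be the symmetric matrix with entries $1$ at $(i,j)$ and $(j,i)$ and zeros elsewhere. Put
\[
d:=\diag(1,1,-2),\quad d':=\diag(1,-1,0),\quad P_1:=\{s_{13},s_{23}\}_\R,\quad P_2:=\{d',s_{12}\}_\R\;.
\]
After conjugation, the element $X_0$ of Lemma~\ref{le:ranktwo} is an infinitesimal rotation about the third axis. Its kernel is $\R d$, and it preserves $P_1$ and $P_2$. By that lemma, $\xi\perp d$ and $\ker S=\{d,y\}_\R$, where $y\perp d$, $0\neq X_0y\in\R\xi$ and $R_{d,y}\xi=0$.

If $y\notin P_2$, then $R_{d,y}$ is a non-zero rotation about an axis orthogonal to the third one. After conjugation, its kernel is spanned by $\diag(-2,1,1)$, which is not orthogonal to $d$. This is incompatible with $R_{d,y}\xi=0$. Hence $y,\xi\in P_2$, and we may assume that $\xi\in\R d'$.

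The rotations $Y_1,Y_2$ about the first two axes are orthogonal to $X_0$, hence to all $R_{w,u}$. Since $R$ is a multiple of the orthogonal projection onto $\fk$, both $Y_1^\top$ and $Y_2^\top$ preserve $W$ and $U$. For a suitable normalization, $Y_1^\top$ rotates the planes $\{d,s_{23}\}_\R$ and $\{s_{12},s_{13}\}_\R$ with the speeds $\sqrt3$ and $1$. So these planes are its only non-trivial invariant subspaces. Likewise, those of $Y_2^\top$ are $\{d,s_{13}\}_\R$ and $\{s_{12},s_{23}\}_\R$. There is no common one, a contradiction.
\end{proof}

\subsection{K\"ahler hypersurfaces of the five-dimensional spaces}

\begin{proposition}\label{p:kaehler}
Let $N$ be $\SU(3)/\SO(3)$ or its dual. A hypersurface $M$ is locally K\"ahler if and only if all of its normal vectors are singular. In this case, $M$ is not Ricci flat.
\end{proposition}
\begin{proof}
We keep the matrix notation from above. Along a curve in $M$, we identify the tangent spaces of $N$ with $\fp$ by parallel transport in $N$.

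Let $M$ be K\"ahler and let $Z\subset T^\C$ be an eigenspace of its complex structure. For a basis $z,z'$ of $Z$, Equation~\eqref{eq:four} holds for $X:=R_{z,z'}$. We claim that $X=0$.

Otherwise, $X$ has rank four by Lemma~\ref{le:rank}. Then~\eqref{eq:four} shows that $S$ is injective on $Z$ and that $\ker X\subset T^\C$. Let $0\neq a\in\C^3$ be the axis of the skew-symmetric matrix $C:=[z,z']$. The line $\ker X$ is spanned by $k:=aa^t-\frac13(a^ta)\Id$, which is the traceless part of $C^2$.

Since $\tr(y^2)=0$ for $y\in Z$, the Cayley--Hamilton theorem gives $y^3\in\C\,\Id$. Hence $\tr(z^3z'^2)=0$ and, by polarization, $z^2z'+zz'z+z'z^2\in\C\,\Id$. Multiplying this by $zz'$ and taking the trace yields $\tr(z^2z'zz')=0$. Therefore
\[
\g kz=\tr(C^2z)=\tr(z^2z'zz')-\tr(z^3z'^2)=0\;.
\]
In the same way $\g k{z'}=0$. So $k\in Z^\perp\cap T^\C=Z$, and $0=\g kk=\frac23(a^ta)^2$.

Thus we may take $z=aa^t$ with $a^ta=0$, and we may do so smoothly near the given point. Choose $x\in T$ with $\g{Sx}z\neq0$ and differentiate $z$ along a curve with velocity $x$. With $b:=\dot a$, we obtain $a^tb=0$ and
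\[
ab^t+ba^t=\nabla^M_xz+\g{Sx}z\,\xi\in(Z\oplus\C\xi)\setminus Z\;.
\]
Hence $a$ and $b$ span $a^\perp\subset\C^3$. Both $aa^t$ and $ab^t+ba^t$ are orthogonal to $z'$, i.e.\ $a^tz'a=b^tz'a=0$. So $z'a\in\C a$, which gives $[z,z']=0$. This contradiction proves the claim.

By~\eqref{eq:F1}, we now have $Y^\top\in\fu(T)$ for all $Y\in\fk$. By~\eqref{eq:delta}, $Y\xi\wedge Y'\xi\in\fu(T)$ for all $Y,Y'\in\fk$. Thus every 2-plane in $\fk\xi$ is a complex line. This forces $\dim\fk\xi\leq2$, so $\xi$ is singular.

Conversely, suppose that all normal vectors are singular. At a given point we may assume that $\xi\in\R d$. With $a:=e_1+\mathrm i\,e_2$, put
\[
Z:=\{aa^t,\ ae_3^t+e_3a^t\}_\C\subset T^\C.
\]
This space is abelian, the metric vanishes on it, and it is invariant under the connected stabilizer of $\xi$ in $K=\SO(3)$. Hence it locally defines an orthogonal almost complex structure on $M$. Along a curve, we can write $\xi(t)=k(t)\xi$ with $k(t)\in K$, and then $Z(t)=k(t)Z$. By~\eqref{eq:F1}, we have $\fk Z\subset Z^\perp=Z\oplus\C\xi$. So $Z$ is parallel in $M$, i.e.\ $M$ is locally K\"ahler.

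Finally, $Sx=-\nabla^N_x\xi\in\fk\xi=P_1$ for all $x\in T$. Thus $P_2\subset\ker S$. Since $P_2$ commutes with $\xi$, the Gau{\ss} equation shows that $\Ric^M$ and $\Ric^N$ agree on $P_2$. In particular, $\Ric^M\neq0$.
\end{proof}

\end{document}
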